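\documentclass[10pt]{article}
\usepackage{amsthm, amsmath, amssymb, fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{Dirichlet Domains with Many Centers and Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension and with no finiteness hypothesis, the discrete groups of hyperbolic isometries which admit a Dirichlet domain with a hyperplane of centers. The orientation-preserving ones are the index $2$ subgroups of reflection groups; in the plane this extends a theorem of Lakeland. The hypothesis is sharp. Every $3$-manifold which is the quotient of $\bH^3$ by a Kleinian group of finite covolume is also the quotient by one which has a line of centers and is commensurable with no reflection group. We also answer a question of Lakeland by constructing torsion-free Kleinian groups with Dirichlet-Ford domains and non-trivial cuspidal cohomology.
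\end{abstract}

\section{Introduction}

The familiar triangle on which one folds up the action of $\mathrm{PSL}_2(\bZ)$ is a Ford domain, and it is also the Dirichlet domain centered at any point of a vertical ray. Following Lakeland \cite{Lak}, we call a Dirichlet domain a \emph{DF domain} if it is also a Ford domain, and a \emph{Double Dirichlet domain} if it has more than one center. Lakeland proved that a Fuchsian group of finite coarea has a Double Dirichlet domain exactly when it has index $2$ in a reflection group, and that for groups with a cusp the same condition characterizes DF domains. The quotient is therefore a sphere, possibly punctured, with a mirror symmetry.

Less is known in higher dimensions. Lakeland gave Kleinian groups with DF domains which have index $4$ in a reflection group, and one with torsion which has non-trivial cuspidal cohomology. He asked whether the latter can occur without torsion \cite[Section 7]{Lak}. Jespers, Juriaans, Kiefer, de A.~e Silva and Souza Filho \cite{JJKSS} characterized DF domains in dimensions $2$ and $3$ by a condition on the matrix entries of the side-pairings. Juriaans, Lima Neto and de A.~e Silva \cite{JLS} related the two kinds of domain for Kleinian groups, and ruled out cocompact torsion-free examples. These criteria test a given polyhedron. They do not settle how close the group must be to a reflection group, which is how the problem is put in \cite{JJKSS}.

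We show that the answer depends on the codimension of the set of centers. Any discrete group $\Gamma<\Isom(\bH^n)$ splits as $W\rtimes A$, where $W$ is generated by the reflections in $\Gamma$ and $A$ is the stabilizer of a chamber of $W$. Our first result (Theorem \ref{main} and Corollary \ref{fuchs}) makes no assumption on generation, covolume or orientation.

\noindent\textbf{Theorem 1.} \textit{A discrete group $\Gamma=W\rtimes A<\Isom(\bH^n)$, $n\ge2$, admits a Dirichlet domain whose centers include a non-empty open subset of a hyperplane if and only if $A$ is the orientation-preserving subgroup of a reflection group. If $\Gamma$ preserves orientation, this holds if and only if $\Gamma$ has index $2$ in a reflection group.}

For Kleinian groups, a line of centers is one dimension short of this hypothesis. One might hope that it still forces the group to be commensurable with a reflection group, or at least restricts the topology or symmetry of the quotient. It does none of these things (Theorem \ref{univ}).

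\noindent\textbf{Theorem 2.} \textit{Let $X$ be a compact, connected, orientable $3$-manifold whose boundary components, if any, are spheres and tori. There is a Kleinian group $\Gamma$ of finite covolume such that $\bH^3/\Gamma$ is homeomorphic to the interior of $X$, and $\Gamma$ admits a Double Dirichlet domain, which is a DF domain if $\partial X\neq\emptyset$. Moreover, $\Gamma$ is its own commensurator in $\Isom(\bH^3)$, and so is commensurable with no reflection group.}

The quotient of $\bH^3$ by any Kleinian group of finite covolume is the interior of such an $X$, so this lists all the topological types. It also follows that the hyperplane in Theorem 1 cannot be replaced by a subspace of codimension $2$, for any $n\geq3$. That every closed orientable $3$-manifold is a quotient of $\bH^3$ is known from work of Hilden, Lozano, Montesinos and Whitten \cite{HLMW}; what is new here is the control of the Dirichlet domain, together with that of the commensurator.

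The groups of Theorem 2 have torsion. A second construction (Theorem \ref{tf}) avoids it, and answers Lakeland's question.

\noindent\textbf{Theorem 3.} \textit{There are torsion-free Kleinian groups of finite covolume which admit DF domains, have cuspidal cohomology of arbitrarily large rank, and are commensurable with no reflection group.}

Section \ref{prelims} collects the tools we need. Sections \ref{dd} and \ref{df} describe the centers of a Dirichlet domain and decide when it is a Ford domain. Theorems 1, 2 and 3 are proved in Sections \ref{refgps}, \ref{kleinian} and \ref{example} respectively.

\section{Preliminaries}\label{prelims}

We use the hyperboloid model, in which $\cosh d(x,y)=-\ip{x}{y}$. Let $\Gamma<\Isom(\bH^n)$ be discrete. If $x$ has trivial stabilizer, the Dirichlet domain with center $x$ is
\[ D_\Gamma(x)=\{z\in\bH^n \mid d(z,x)\le d(z,\gamma x)\ \text{for all}\ \gamma\in\Gamma\}. \]
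It is a convex fundamental polyhedron $P$. Each side $F$ of $P$ equals $P\cap\gamma_F^{-1}P$ for a unique $\gamma_F\in\Gamma$, and these side-pairings generate $\Gamma$; see \cite[Chapter 6]{Rat}. We write $P^\circ$ for the interior of $P$, and $\sigma_F$ for the reflection in the hyperplane containing a side or face $F$.

\begin{lem}\label{recog} Let $P$ be a convex fundamental polyhedron for $\Gamma$.
\begin{enumerate}
\item[(a)] If $Y\subset P$ is closed and $\Gamma Y=\bH^n$, then $Y=P$.
\item[(b)] If $y\in P^\circ$ and $\sigma_Fy\in\Gamma y$ for every side $F$ of $P$, then $P=D_\Gamma(y)$.
\end{enumerate}
\end{lem}

\begin{proof} A point of $P^\circ$ lies in some $\gamma Y\subset\gamma P$, which forces $\gamma=1$. This gives (a). In (b), the stabilizer of $y$ is trivial, and each half-space defining $P$ is one of those defining $D_\Gamma(y)$. So $D_\Gamma(y)\subset P$, and (a) applies. \end{proof}

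A \emph{reflection group} is a discrete group $W$ generated by reflections. Its mirrors cut $\bH^n$ into closed \emph{chambers}, which $W$ permutes simply transitively. If $z$ and $x$ lie in one chamber, then $d(z,x)\le d(z,wx)$ for all $w\in W$, and the stabilizer of $x$ is generated by the reflections in the sides of that chamber through $x$. A convex polyhedron whose dihedral angles are submultiples of $\pi$, with finitely or infinitely many sides, is a chamber of the group generated by the reflections in its sides. See \cite{Vin}.

\begin{lem}\label{compl} Let $G=W\rtimes A$ be discrete, where $W$ is a reflection group and $A$ preserves a chamber $C$ of $W$. Let $x\in C$, let $K<W$ fix $x$, and let $\Gamma<G$ satisfy $G=\Gamma K$. If $x$ has trivial stabilizer in $A$ and in $\Gamma$, then
\[ D_\Gamma(x)=K\cdot\big(C\cap D_A(x)\big). \]
\end{lem}

\begin{proof} Put $\Delta=C\cap D_A(x)$. For $z\in\Delta$, $a\in A$ and $w\in W$, we have $d(z,x)\le d(z,ax)\le d(z,wax)$, because $ax\in C$. Hence, for $k\in K$ and $\gamma\in\Gamma$,
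\[ d(kz,x)=d(z,x)\le d(z,k^{-1}\gamma x)=d(kz,\gamma x). \]
So $K\Delta\subset D_\Gamma(x)$. Since $\Gamma K\Delta=G\Delta=\bH^n$, Lemma \ref{recog}(a) gives equality. \end{proof}

We build polyhedra in $\bH^3$ from the following sufficient condition of Andreev \cite{And}; see also \cite[Section 2]{Atk}. A \emph{$k$-circuit} is a cyclic sequence of $k$ faces in which consecutive faces share an edge. It is \emph{prismatic} if no two of these $k$ edges have a common endpoint.

\begin{thm}[Andreev]\label{andreev} Label the edges of a combinatorial polyhedron, with at least seven faces and all vertices of valence $3$ or $4$, by angles in $(0,\frac\pi2]$. Suppose that:
\begin{enumerate}
\item[(i)] the angle sum is at least $\pi$ at each trivalent vertex, and is $2\pi$ at each $4$-valent vertex;
\item[(ii)] the angle sum is less than $\pi$ on each prismatic $3$-circuit, and less than $2\pi$ on each prismatic $4$-circuit;
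\item[(iii)] two faces opposite at a $4$-valent vertex have no common neighbor besides the other two faces at that vertex.
\end{enumerate}
Then it is realized in $\bH^3$ with finite volume and these dihedral angles. The ideal vertices are the $4$-valent ones and the trivalent ones with angle sum $\pi$.
\end{thm}

Finally, we need control of commensurators, which are always taken in the full group $\Isom(\bH^3)$. For a prime $\ell$, let $\cA_\ell$ be the union of the axes of the rotations of order $\ell$ in the group under discussion.

\begin{lem}\label{marker} For each $V$ there is an $N$ with the following property. If $\Gamma<\Isom(\bH^3)$ is discrete, has covolume at most $V$, and contains an element of prime order greater than $N$, then its commensurator $\Lambda$ is discrete and preserves $\cA_\ell$ for every prime $\ell>N$.
\end{lem}

\begin{proof} By Borel's theorem \cite{Bor}, there are finitely many conjugacy classes of arithmetic Kleinian groups of covolume at most $2V$. The orders of their torsion elements are thus bounded, and $\Gamma$ is non-arithmetic if $N$ is large. By Margulis's theorem, $\Lambda$ is then discrete (see \cite[Chapter 10]{MR}). Covolumes are bounded below \cite{KM}, so $[\Lambda:\Gamma]\le N$ if $N$ is large. An element of $\Lambda$ of prime order $\ell>N$ therefore acts trivially on $\Lambda/\Gamma$, and lies in $\Gamma$. So the set of rotations of order $\ell$ in $\Gamma$ is invariant under conjugation by $\Lambda$. \end{proof}

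\section{Double Dirichlet Domains}\label{dd}

Let $P$ be a Dirichlet domain for a discrete group $\Gamma<\Isom(\bH^n)$. For each side $F$, put
\[ k_F=\gamma_F\sigma_F. \]
This isometry depends on $P$ and $\Gamma$, but not on a choice of center.

\begin{thm}\label{centers} The centers of $P$ are the points of $P^\circ$ which are fixed by every $k_F$. In particular, they form the intersection of $P^\circ$ with a totally geodesic subspace.
\end{thm}

\begin{proof} If $y$ is a center, then $y\in P^\circ$ and $\gamma_F^{-1}P=D_\Gamma(\gamma_F^{-1}y)$. So $F$ lies in the bisector of $y$ and $\gamma_F^{-1}y$. This says that $\sigma_Fy=\gamma_F^{-1}y$, or $k_Fy=y$. The converse is Lemma \ref{recog}(b). \end{proof}

\noindent\textbf{Remark.} For Fuchsian and Kleinian groups, this description is essentially contained in \cite{Lak,JJKSS,JLS}. Manecke and Sanyal \cite{MS} use the same principle for polytopes inscribed in a sphere. If the line through two centers meets a side $F$, then $\gamma_F$ fixes the intersection point. So, as observed in \cite{JLS} for $n=3$, a cocompact group with a Double Dirichlet domain must have torsion.

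\section{DF Domains}\label{df}

Let $\xi$ be a future-pointing null vector representing a parabolic fixed point of $\Gamma$. By discreteness, the stabilizer $\Gamma_\xi$ of that point fixes the vector $\xi$. If the point is placed at $\infty$ in the upper half-space, the height of $z$ is proportional to $-1/\ip{z}{\xi}$, and the region exterior to all isometric spheres is
\[ E=\{z\in\bH^n\mid \ip{z}{\xi}\ge\ip{\gamma z}{\xi}\ \text{for all}\ \gamma\in\Gamma\}. \]
A \emph{Ford domain} based at $\xi$ is a set $E\cap V$, where $V$ is a convex fundamental polyhedron for $\Gamma_\xi$ which is a union of vertical lines.

\begin{thm}\label{ford} The domain $P=D_\Gamma(x)$ is a Ford domain based at $\xi$ if and only if every point of the ray from $x$ to $\xi$ is a center of $P$. In particular, every DF domain is a Double Dirichlet domain.
\end{thm}

\begin{proof} Suppose that $P=E\cap V$, and let $F$ be a side. For $z\in F$, both $z$ and $\gamma_Fz$ lie in $E$, so they have equal heights. Thus $\gamma_F^{-1}\xi-\xi$ is orthogonal to $F$. If this vector is non-zero, the reflection in it is $\sigma_F$, and exchanges $\xi$ with $\gamma_F^{-1}\xi$. If it is zero, then the normal vector $\gamma_F^{-1}x-x$ of $F$ is orthogonal to $\xi$, so $\sigma_F\xi=\xi$. In both cases $k_F$ fixes $\xi$, and hence fixes the ray pointwise. A point of $P$ stays in $P$ when moved upwards, so the ray lies in $P^\circ$. Theorem \ref{centers} now applies.

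Conversely, suppose that the ray consists of centers. Its points are the unit multiples of $x+t\xi$, $t\ge0$. So each $k_F$ fixes $\xi$, and
\[ \ip{z}{x+t\xi}\ge\ip{\gamma z}{x+t\xi}\qquad(z\in P,\ \gamma\in\Gamma). \]
Letting $t\to\infty$ gives $P\subset E$. Also $P$ lies in $V=D_{\Gamma_\xi}(x)$, which is a union of vertical lines. It remains to see that $E\cap V$ lies in the half-space of $P$ bounded by each side $F$. If $\gamma_F\in\Gamma_\xi$, this is one of the half-spaces defining $V$. Otherwise $\sigma_F\xi=\gamma_F^{-1}\xi\ne\xi$, and it is the half-space $\ip{z}{\xi}\ge\ip{\gamma_Fz}{\xi}$, which contains $E$. \end{proof}

\section{Reflection Groups}\label{refgps}

Let $\Gamma<\Isom(\bH^n)$ be any discrete group, let $W$ be generated by all of its reflections, and let $A$ be the stabilizer of a chamber $C$ of $W$. Then $\Gamma=W\rtimes A$, and a different choice of $C$ replaces $A$ by a conjugate. If $\Gamma$ has no reflections, then $C=\bH^n$ and $A=\Gamma$.

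\begin{thm}\label{main} The group $\Gamma$ admits a Dirichlet domain whose set of centers has dimension $n$ if and only if $A$ is trivial. It admits one whose set of centers has dimension at least $n-1$ if and only if $A$ is the orientation-preserving subgroup of a reflection group.
\end{thm}

\begin{proof} If the centers have dimension $n$, then every $k_F$ is trivial by Theorem \ref{centers}. So $\Gamma$ is generated by the $\sigma_F$, and $A=1$. If $A=1$, every interior point of $C$ is a center of $C$.

Now suppose that the centers of $P$ include a non-empty open subset of a hyperplane, and let $\tau$ be the reflection in this hyperplane. Then each $k_F$ is $1$ or $\tau$. A center $x$ lies on no mirror of $W$, so we may take $C$ to contain $x$ in its interior. Then $P\subset C$.

If $k_F=1$, then $\gamma_F=\sigma_F\in W$. If $k_F=\tau$, then $\sigma_F\notin\Gamma$, since otherwise $\tau$ would be a non-trivial element of $\Gamma$ fixing $x$. In this case $F$ lies in no mirror of $W$, so it meets $C^\circ$. As $F$ also lies in the chamber $\gamma_F^{-1}C$, this chamber is $C$, and $\gamma_F\in A$. Projecting the generators $\gamma_F$ to $\Gamma/W\cong A$, we find that $A$ is generated by the elements $\tau\sigma_F$ with $k_F=\tau$. These preserve orientation, and conjugation by $\tau$ inverts each of them. Hence $A\cup\tau A$ is a group containing $A$ with index $2$. It is therefore discrete, and it is generated by the reflections $\tau$ and $\sigma_F$.

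Conversely, let $A\neq1$ be the orientation-preserving subgroup of a reflection group $G$. The set $C^\circ$ is connected and $A$-invariant, and $A$ permutes the chambers of $G$ freely, so $C^\circ$ meets a mirror of $G$. Choose $x\in C^\circ$ lying on exactly one mirror of $G$, with reflection $\tau$, and let $Q$ be a chamber of $G$ containing $x$. Lemma \ref{compl}, applied first to $A<G$ with $K=\langle\tau\rangle$ and then to $\Gamma=W\rtimes A$ with $K=1$, gives
\[ D_A(x)=Q\cup\tau Q,\qquad D_\Gamma(x)=C\cap(Q\cup\tau Q). \]
These sets do not change when $x$ is moved slightly within its mirror. \end{proof}

In the plane we recover Lakeland's theorem without its finiteness hypotheses.

\begin{cor}\label{fuchs} An arbitrary Fuchsian group $\Gamma$ admits a Double Dirichlet domain if and only if it has index $2$ in a reflection group. It admits a DF domain if and only if, in addition, it contains a parabolic element.
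\end{cor}

\begin{proof} By Theorems \ref{centers}, \ref{ford} and \ref{main}, only the existence of the DF domain remains. Let $\Gamma$ have index $2$ in the reflection group $G$, and normalize so that it contains $T(z)=z+1$. If $\sigma\in G$ is the reflection in a circle of radius $r$, the lower left entry of $\sigma T\sigma\in\Gamma$ has modulus $r^{-2}$, so $r\le1$ by Shimizu's Lemma. The region $\mathrm{Im}\,z>1$ is $T$-invariant, so it is not contained in one chamber. Hence $G$ has a vertical mirror, and the part of it above height $1$ meets no other mirror. By the preceding proof, the points of this ray are centers of one Dirichlet domain. Apply Theorem \ref{ford}. \end{proof}

\section{Kleinian Groups with Prescribed Quotient}\label{kleinian}

\begin{thm}\label{univ} Let $X$ be a compact, connected, orientable $3$-manifold whose boundary components, if any, are spheres and tori. There is a Kleinian group $\Gamma$ of finite covolume such that:
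\begin{enumerate}
\item[(1)] $\bH^3/\Gamma$ is homeomorphic to the interior of $X$;
\item[(2)] $\Gamma$ admits a Double Dirichlet domain, which is a DF domain if $\partial X\ne\emptyset$;
\item[(3)] $\Gamma$ is its own commensurator.
\end{enumerate}
\end{thm}

By (3), a group commensurable with $\Gamma$ lies in $\Gamma$, and so contains no reflection.

We will build $X$ from six copies of a Coxeter polyhedron arranged around one edge, which will supply the centers. We then attach pieces which destroy all symmetry without changing the topology. The topological input is the following relative form of the Hilden--Montesinos theorem. A branched covering of degree $3$ is \emph{simple} if every point has at least two preimages.

\begin{thm}[Berstein--Edmonds {\cite[Section 6]{BE}}]\label{BE} Let $X'$ be a compact, connected, orientable $3$-manifold with connected, non-empty boundary. Every simple branched covering $\partial X'\to S^2$ of degree $3$ extends to a simple branched covering $X'\to B^3$, branched over a properly embedded $1$-manifold.
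\end{thm}

Let $\widehat X$ be obtained from $X$ by coning each boundary component to a point. For a covering of degree $3$ branched over a graph, the \emph{type} of an edge is the order, $2$ or $3$, of the monodromy around it.

\begin{lem}\label{planar} There is a covering $\widehat X\to S^3$ of degree $3$, branched over a connected trivalent graph $\Theta\subset S^2\subset S^3$, such that each cone point is the full preimage of a vertex. The images of the cone points of tori have type $(3,3,3)$, and all other vertices have type $(2,2,3)$.
\end{lem}

\begin{proof} If $X$ is closed, first remove a ball; this does not change $\widehat X$. A sphere covers $S^2$ with degree $3$ and three branch points of types $(2,2,3)$, and a torus does so with types $(3,3,3)$. Coning these maps, with compatible orientations, sends neighborhoods of the cone points onto disjoint balls in $S^3$. Extend each map over a collar, in which each branch point of type $3$ splits into two of type $2$, on the model $z^3-\varepsilon z$. The maps are now simple on the boundaries of the enlarged neighborhoods.

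Join the balls in a chain by $1$-handles, and cover each handle by three disjoint $1$-handles in $\widehat X$. The remaining part of $S^3$ is a ball, and the remaining part of $\widehat X$ is a connected manifold with connected boundary. Theorem \ref{BE} completes the covering. Its branch set is a trivalent graph with vertices of the required types, whose edges of type $3$ form a forest. It remains to make this graph planar.

Choose a diagram in which the forest has no crossings, and make the diagram connected by Reidemeister moves on edges of type $2$. Color each arc of type $2$ by its transposition, $a$, $b$ or $c$. At a crossing, either one color appears or all three do.

Suppose there is a monochromatic crossing. By connectedness, some such crossing, of color $a$ say, is joined by an edge of the diagram to a vertex or to a three-colored crossing. In either case, a region at the monochromatic crossing is bordered by an arc of another color $b$. Bring this arc alongside, so that the picture is a three-strand braid $\beta_1^{\pm1}$ colored $(a,a,b)$, where $\beta_1,\beta_2$ are the usual generators. Now
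\[ \beta_1=\beta_2^{-1}\beta_1\beta_2\beta_1\beta_2^{-1}, \]
and the successive colorings along the right-hand side are
\[ (a,a,b),\ (a,b,c),\ (c,a,c),\ (c,b,a),\ (a,c,a),\ (a,a,b). \]
All five crossings are three-colored, and the same holds for the inverse word. So an isotopy reduces the number of monochromatic crossings, keeping the diagram connected, and we may assume that there are none.

A small ball around a three-colored crossing is the product of an interval with a disc containing two branch points of different colors, so its preimage is a ball. Replace the crossing by a planar letter H with the same four ends. Neighboring ends have different colors, so the crossbar has type $3$ and both new vertices have type $(2,2,3)$. The new preimage consists of two balls glued along a disc, and is again a ball. Hence the covering space is unchanged up to homeomorphism. (This is a variant of the Montesinos move; see \cite{Pie}.) Doing this at every crossing gives $\Theta$. \end{proof}

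\noindent\textbf{The polyhedron $Q$.} Subdivide each face of an icosahedron into $m^2$ triangles, and let $\Phi$ be the dual polyhedron. It is a fullerene, so it has no prismatic $3$- or $4$-circuits \cite{Dos}. For large $m$, its $1$-skeleton contains an arbitrarily large piece of the hexagonal grid. So, identifying $\partial\Phi$ with $S^2$, we may assume that $\Theta$ lies in this $1$-skeleton, that each edge of $\Theta$ consists of at least three edges of $\Phi$, and that each region of $S^2\setminus\Theta$ contains a vertex whose three faces miss $\Theta$.

Each of the two balls bounded by $S^2$ is covered by three sheets, which we call \emph{upper} and \emph{lower} and number $1,2,3$. For a face $F$, let $s_F\in S_3$ be such that upper sheet $i$ meets lower sheet $s_F(i)$ over $F$. This label is constant on each region, and $s_F^{-1}s_{F'}$ is the monodromy around the edge $F\cap F'$. The labels $s_1,s_2$ of the two regions beside an edge of type $3$ satisfy
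\[ s_1(1)\ne s_2(1). \]
In these two regions choose vertices whose faces miss $\Theta$. Truncate them, creating triangles $T_1,T_2$ with labels $s_1,s_2$. Assign dihedral angles as follows:
\begin{itemize}
\item $\frac\pi3$ to each edge of type $3$;
\item $\frac\pi4$ to the six edges which ended at the truncated vertices;
\item for each sphere in $\partial X$, $\frac\pi6$ to one edge of type $2$ at the corresponding vertex;
\item $\frac\pi2$ to all other edges.
\end{itemize}
The angles at the images of the cone points are $(\frac\pi3,\frac\pi3,\frac\pi3)$ or $(\frac\pi2,\frac\pi3,\frac\pi6)$. Every other vertex has two right angles or has angles $(\frac\pi2,\frac\pi3,\frac\pi3)$. A prismatic $3$- or $4$-circuit must cross two edges which met at a truncated vertex. So the only prismatic $3$-circuits surround the $T_j$ and have sum $\frac{3\pi}4$, and any prismatic $4$-circuit has sum less than $2\pi$. Theorem \ref{andreev} gives a polyhedron $Q$ whose ideal vertices are exactly the images of the cone points.

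\noindent\textbf{The group $\Gamma_0$.} Let $W$ be the reflection group of $Q$. If the edge $F\cap F'$ has angle $\frac\pi k$, then $(s_F^{-1}s_{F'})^k=1$. So $W$ acts on the right on the six sheets, with $\sigma_F$ exchanging upper sheet $i$ and lower sheet $s_F(i)$. Let $\Gamma_0$ be the stabilizer of upper sheet $1$. It preserves orientation, and $\bH^3/\Gamma_0$ consists of six copies of $Q$ glued as the sheets are. It is therefore $\widehat X$ with the cone points removed, which is the interior of $X$.

Choose an edge $e$ of $Q$ of type $3$, with an ideal endpoint if $\partial X\ne\emptyset$. The group $K$ generated by the reflections in the two faces at $e$ has order $6$, and acts simply transitively on the sheets. Thus $W=\Gamma_0K$ and $\Gamma_0\cap K=1$. By Lemma \ref{compl}, $P_0=KQ$ is the Dirichlet domain of $\Gamma_0$ for every center in the interior of $e$. A face $kF$ in $\partial P_0$ is paired with a face $k'F$ by
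\[ k'\sigma_Fk^{-1}=(k'k^{-1})\,\sigma_{kF},\qquad k,k'\in K. \]
Let $\kappa_j\in K$ be the reflection taking upper sheet $1$ to lower sheet $s_j(1)$, so that $\kappa_1\ne\kappa_2$. If $F$ is $T_j$ or one of its neighbors in $Q$, then $F$ is paired with $\kappa_jF$ by $\kappa_j\sigma_F$.

\noindent\textbf{The group $\Gamma$.} For $p,q\ge4$, let $R(p,q)$ be the truncated tetrahedron with hexagons $H_1,\dots,H_4$, with angle $\frac\pi p$ at $H_1\cap H_4$ and $\frac\pi q$ at $H_2\cap H_4$, angle $\frac\pi4$ at the other edges between hexagons, and right angles along the triangles. It exists and is compact by Theorem \ref{andreev}, since prismatic circuits involve only hexagons. Its triangle adjacent to $H_1,H_2,H_3$ has three angles $\frac\pi4$, so it is congruent to each $T_j$.

Let $p,q,r$ be distinct primes greater than $6$. Along this triangle, attach $R_1=R(p,q)$ to $T_1$ and $R_2=R(r,r)$ to $T_2$. The triangles are orthogonal to their neighbors, so $Q'=Q\cup R_1\cup R_2$ is again a Coxeter polyhedron. (Gluing along totally geodesic boundaries to make non-arithmetic lattices is a familiar idea; see \cite{GPS}.) Put
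\[ P=P_0\cup R_1\cup\kappa_1R_1\cup R_2\cup\kappa_2R_2. \]
Near each of its points, $P$ agrees with one of the convex sets $P_0$ and $KQ'$, so it is convex.

Keep the pairings of $P_0$, except on the four triangles now inside $P$, and pair each face $F\ne T_j$ of $R_j$ with $\kappa_jF$ by $\kappa_j\sigma_F$. On the hexagons adjacent to $T_j$, this extends the pairing of the coplanar faces of $Q$. An edge of $R_j$ not in $T_j$, of angle $\frac\pi k$, forms a cycle of total angle $\frac{2\pi}k$ with its copy in $\kappa_jR_j$. All other edge cycles, and all ideal vertices, are inherited from $P_0$. By Poincar\'e's Polyhedron Theorem, $P$ is a fundamental polyhedron for a Kleinian group $\Gamma$ of finite covolume. Write $M=\bH^3/\Gamma$.

\noindent\textbf{Claim 1.} \textit{$\Gamma$ satisfies \emph{(1)} and \emph{(2)}.}

\begin{proof} The image $Y_j$ of $R_j\cup\kappa_jR_j$ in $M$ is a ball, bounded by two copies of $T_j$. So $M$ is obtained from $\bH^3/\Gamma_0$ by slitting open two discs and inserting balls, which does not change its topological type.

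Every side-pairing of $P$ is the reflection in the side followed by an element of $K$. By Lemma \ref{recog}(b), every interior point of $e$ is a center of $P$. An ideal endpoint of $e$ is a parabolic fixed point of $\Gamma$, and then Theorem \ref{ford} shows that $P$ is a DF domain. \end{proof}

\noindent\textbf{Claim 2.} \textit{If $p,q,r$ are large, the commensurator $\Lambda$ of $\Gamma$ equals $\Gamma$.}

\begin{proof} Each $R_j$ is the convex hull of twelve points, so the volume of $P$ is bounded independently of $p,q,r$. By Lemma \ref{marker}, $\Lambda$ preserves $\cA_p$, $\cA_q$ and $\cA_r$. The images of $\cA_p$ and $\cA_q$ in $M$ are the edges $e_p=H_1\cap H_4$ and $e_q=H_2\cap H_4$ of $R_1$. The image of $\cA_r$ lies in the interior of $Y_2$.

Let $T'$ be the triangle of $R_1$ adjacent to $H_1,H_2,H_4$. The edge $f=T'\cap H_4$ is the common perpendicular of $e_p$ and $e_q$. Sending each copy of $Q$ or $R_j$ back to the original defines a map $M\to Q'$ which preserves lengths of paths. A segment from $\cA_p$ to $\cA_q$ thus gives a path of the same length from $e_p$ to $e_q$ in $Q'$. So the segment is at least as long as $f$, with equality only if this path is $f$. The preimage of $f$ in $M$ is a single arc, so the shortest segments from $\cA_p$ to $\cA_q$ are exactly the $\Gamma$-translates of $f$.

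It follows that $\Lambda=\Gamma\Lambda_f$, where $\Lambda_f$ fixes $f$ pointwise. The group $\Lambda_f$ also preserves the unique line of $\cA_p$ through the endpoint of $f$. Hence $\Lambda_f\subset\langle\sigma_{H_4},\sigma_{T'}\rangle$. Since $\kappa_1\sigma_{H_4}$ and $\kappa_1\sigma_{T'}$ lie in $\Gamma$, either $\Lambda=\Gamma$ or $\kappa_1\in\Lambda$.

Suppose that $\kappa_1\in\Lambda$, and let $\delta$ be the distance in $R_2$ from $T_2$ to the edges of angle $\frac\pi r$. Then
\[ d(\kappa_1T_2,\cA_r)=d(T_2,\cA_r)\le\delta. \]
But $\kappa_1\notin\{1,\kappa_2\}$, and all faces of $Q$ meeting $T_2$ have label $s_2$. So the image of $\kappa_1T_2$ in $M$ is a compact set disjoint from $Y_2$. A path from it to the image of $\cA_r$ must travel a definite distance to reach $\partial Y_2$, and then at least $\delta$ further. This contradiction proves the claim, and with it Theorem \ref{univ}. \end{proof}

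\noindent\textbf{Remark.} Extend one of these groups $\Gamma$ to $\bH^n$, $n\geq 3$. The Dirichlet domain with center in the interior of $e$ is the preimage of $P$ under orthogonal projection to $\bH^3$. Its isometries $k_F$ lie in the extension of $K$, which fixes a subspace of dimension $n-2$, so it has an $(n-2)$-dimensional set of centers. A reflection group commensurable with $\Gamma$ would have the same limit set, so it would preserve $\bH^3$ and restrict there to a reflection group commensurable with $\Gamma$. This is impossible. Thus the dimension $n-1$ in Theorem \ref{main} is sharp for every $n\ge3$.

\section{Torsion-free Groups with Cuspidal Cohomology}\label{example}

The \emph{cuspidal cohomology} of a torsion-free Kleinian group $\Gamma$ of finite covolume is the space of homomorphisms $\Gamma\to\mathbb{Q}$ which vanish on all parabolic elements. It is dual to the non-peripheral first homology of $\bH^3/\Gamma$.

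\begin{thm}\label{tf} There is a commensurability class of lattices in $\Isom(\bH^3)$ which contains no reflection group, and which contains torsion-free Kleinian groups with DF domains and cuspidal cohomology of arbitrarily large rank.
\end{thm}

We use a group $W\rtimes A$ in which $A$ is infinite and preserves a plane. Arithmetic groups of this shape appear in Nikulin's work on reflective lattices of hyperbolic type \cite{Nik}. We combine it with the two-coloring of faces used in \cite[Section 7]{Lak}.

\noindent\textbf{The polyhedron $Q$.} Take a \emph{base} $\Pi$, \emph{walls} $w_1,\dots,w_{10}$, and further faces $c_1,\dots,c_{10}$ and $o$. With indices modulo $10$, the vertices are the following cyclic lists of faces:
\begin{itemize}
\item $(\Pi,w_i,w_{i+1})$ for all $i$;
\item $(w_i,w_{i+1},c_{i+1},c_i)$ for $i\ne1,2$;
\item $(w_i,w_{i+1},c_{i+1})$ and $(w_i,c_{i+1},c_i)$ for $i=1,2$;
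\item $(o,c_i,c_{i+1},c_{i+2})$ for even $i$.
\end{itemize}
So the dual graph consists of two concentric $10$-cycles joined by rungs $w_ic_i$, two diagonals $w_1c_2$ and $w_2c_3$, a vertex $\Pi$ joined to all the $w_i$, and a vertex $o$ joined to the even $c_i$. Inspection of this graph shows that every $3$-circuit surrounds a vertex, that every $4$-circuit surrounds a vertex or an edge, and that condition (iii) of Theorem \ref{andreev} holds.

Let $p,q$ be distinct odd primes. Give $w_1\cap w_2$ the angle $\frac\pi p$, give $w_2\cap w_3$ the angle $\frac\pi q$, and make all other angles right. Theorem \ref{andreev} gives a polyhedron $Q$ whose ideal vertices are the $4$-valent ones. Its base is a compact decagon, and its walls are perpendicular to the plane $\widehat\Pi$ of the base.

Each of $w_5$ and $w_7$ is a quadrilateral with two right angles at the base and two ideal vertices. It is therefore symmetric about the perpendicular bisector of its bottom edge. Let $\rho_5$ and $\rho_7$ be the half-turns about these two lines, which are perpendicular to $\widehat\Pi$.

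\noindent\textbf{The group $G$.} Call $\Pi,w_1,w_2,w_3,w_5,w_7$ the \emph{inner} faces, and the others \emph{outer}. Put
\[ A_1=\langle\sigma_{w_1},\sigma_{w_2},\sigma_{w_3},\rho_5,\rho_7\rangle,\qquad A=A_1\times\langle\sigma_\Pi\rangle. \]
Non-adjacent sides of a compact polygon with non-obtuse angles lie on ultraparallel lines. So Poincar\'e's theorem, applied in $\widehat\Pi$, shows that $A_1$ is discrete, that it is not cocompact in $\widehat\Pi$, and that
\[ A_1=\langle\sigma_{w_1},\sigma_{w_2},\sigma_{w_3}\rangle*\langle\rho_5\rangle*\langle\rho_7\rangle. \]
The intersection of the six half-spaces of $Q$ at the inner faces is a fundamental polyhedron for $A$.

Let $C=AQ$. Each inner face is mapped to itself by its pairing, and meets its outer neighbors at right angles. So in $C$ the outer faces continue flatly across the inner ones. Adjacent outer faces meet at right angles, and no finite vertex of $Q$ lies on three of them. Hence $C$ is a convex right-angled polyhedron with no finite vertices. Let $W$ be its reflection group. Then $G=W\rtimes A$ is discrete, with fundamental polyhedron $Q$.

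\noindent\textbf{The groups $\Gamma$.} Color $w_4,w_6,w_8,w_{10}$, the odd $c_i$, and $o$ black. Color $w_9$ and the even $c_i$ white. Adjacent outer faces have different colors. Across $w_5$ and $w_7$, the faces $c_5$ and $c_7$ are continued by copies of themselves, and black walls are continued by black walls. So the sides of $C$ inherit an $A$-invariant coloring in which adjacent sides differ.

Let $K=\langle\sigma_{w_8},\sigma_{w_9}\rangle\cong(\bZ/2)^2$. Map $W$ onto $K$ by sending the reflection in each side to the generator of the same color. This map is injective on point stabilizers. Its kernel $W_0$ is therefore torsion-free; it also preserves orientation and is normalized by $A$.

Let $A_0$ be a torsion-free, orientation-preserving subgroup of finite index in $A_1$. It is a non-abelian free group, and its rank can be made arbitrarily large by increasing the index. Then $\Gamma=W_0\rtimes A_0$ is a torsion-free Kleinian group of finite index in $G$.

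\noindent\textbf{Claim 1.} \textit{$\Gamma$ admits a DF domain.}

\begin{proof} The line $L$ containing $w_8\cap w_9$ is an edge of $C$, perpendicular to $\widehat\Pi$ and fixed by $K$. Its points are $x=(\cosh t)x_0+(\sinh t)u$, where $x_0\in\widehat\Pi$ and $u$ is a unit normal vector of $\widehat\Pi$. Since $A_0$ fixes $u$, we have $ax-x=(\cosh t)(ax_0-x_0)$ for $a\in A_0$. So $D_{A_0}(x)$ does not depend on $x\in L$. As $W\rtimes A_0=\Gamma K$, Lemma \ref{compl} gives
\[ D_\Gamma(x)=K\cdot\big(C\cap D_{A_0}(x_0)\big)\qquad\text{for all }x\in L. \]
One endpoint of $L$ is an ideal vertex of $Q$, and so a parabolic fixed point of $\Gamma$. Apply Theorem \ref{ford}. \end{proof}

\noindent\textbf{Claim 2.} \textit{The cuspidal cohomology of $\Gamma$ has rank at least the rank of $A_0$.}

\begin{proof} Every parabolic fixed point is $G$-equivalent to an ideal vertex $v$ of $Q$. Such a vertex is not on the boundary of $\widehat\Pi$, so its stabilizer in $A$ fixes its projection to $\widehat\Pi$, and is finite. Hence only finitely many $A$-translates of $Q$ have $v$ as a vertex, and a small horosphere at $v$ cuts $C$ in a compact polygon. The reflections in the sides of this polygon lie in $W$, and generate a subgroup of finite index in $G_v$. Thus every parabolic element of $G$ has an image of finite order in $A$. It follows that $\Gamma\to A_0$ kills all parabolic elements, so $\mathrm{Hom}(A_0,\mathbb{Q})$ embeds in the cuspidal cohomology. \end{proof}

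\noindent\textbf{Claim 3.} \textit{If $p,q$ are large, the commensurator $\Lambda$ of $G$ equals $G$.}

\begin{proof} The volume of $Q$ is bounded independently of $p$ and $q$. By Lemma \ref{marker}, $\Lambda$ is discrete and preserves $\cA_p$ and $\cA_q$.

The quotient $\bH^3/G$ is $Q$ with $w_5$ and $w_7$ each folded in half, and $\cA_p,\cA_q$ map to the edges $w_1\cap w_2$ and $w_2\cap w_3$. Let $u_p,u_q\in\Pi$ be the feet of these edges. Orthogonal projection of $Q$ to its base respects the folding, and strictly shortens any path between the two edges which is not contained in the base. So every shortest segment from $\cA_p$ to $\cA_q$ runs from $Gu_p$ to $Gu_q$. Therefore
\[ \Lambda u_p=Gu_p,\qquad \Lambda u_q=Gu_q. \]
The stabilizer of $u_p$ in $\Lambda$ preserves the unique line of $\cA_p$ through $u_p$, and hence preserves $\widehat\Pi$. It thus suffices to show that $G$ and $\Lambda$ have the same stabilizer of $\widehat\Pi$. Both stabilizers contain $\sigma_\Pi$ and $\sigma_{w_1}$, so we need only compare the Fuchsian groups $J\subset J'$ of orientation-preserving maps which they induce on $\widehat\Pi$.

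The pairings of the ten walls tile $\widehat\Pi$ by copies of $\Pi$. So the quotient of $\widehat\Pi$ by its stabilizer in $G$ is the decagon with two sides folded. This is a disc with two cone points of order $2$, corners at $u_p$ and $u_q$, and four right-angled corners, coming from $w_3\cap w_4$, $w_8\cap w_9$, $w_9\cap w_{10}$ and $w_{10}\cap w_1$. Its double is $\widehat\Pi/J$. Identify this with the Riemann sphere so that $u_p=0$, $u_q=\infty$, the boundary of the disc is the extended real axis, and $w_2\cap\Pi$ is its positive half. There are then four cone points of order $2$ on the negative real axis, none on the positive real axis, and two in each open half-plane.

Let $d=[J':J]$. We have $J'u_p\subset Gu_p\cap\widehat\Pi=Ju_p$, and likewise for $u_q$. So the holomorphic map $\widehat\Pi/J\to\widehat\Pi/J'$ is totally ramified at $0$ and $\infty$. In a suitable coordinate on the target, it is $z\mapsto z^d$. It is unramified elsewhere, so the set of cone points of order $2$ is invariant under rotation through $\frac{2\pi}d$. But the negative real axis is the only ray from $0$ containing four of them. Hence $d=1$. \end{proof}

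\begin{proof}[Proof of Theorem \ref{tf}] By Claims 1 and 2, it remains to see that no reflection group is commensurable with $G$. By Claim 3, such a group would have finite index in $G$. Every reflection in $G$ is conjugate to the reflection in a face of $Q$ other than $w_5,w_7$. All of these are killed by the surjection
\[ G\longrightarrow A\longrightarrow\langle\rho_5\rangle*\langle\rho_7\rangle, \]
whose image is infinite. So the reflections in $G$ generate a subgroup of infinite index. \end{proof}

\noindent\textbf{Remarks. (1)} There is a smaller answer to Lakeland's question, inside a reflection group. Let $W$ be the reflection group of the ideal hexagonal prism with right angles between its lateral faces and angles $\frac\pi4$ elsewhere. The reflections $\sigma$ in the top face and $\tau$ in one lateral face generate a group $K$ of order $8$. Retract $W$ onto $K$ by sending the top and bottom reflections to $\sigma$, and the lateral ones alternately to $\tau$ and $\sigma\tau\sigma$. The kernel is torsion-free, and it has a DF domain by Lemma \ref{compl} and Theorem \ref{ford}. Killing the lateral reflections maps $W$ onto $\bZ/2*\bZ/2$. Each cusp group has finite image, while the kernel of the retraction maps onto an infinite cyclic group. This gives a non-zero cuspidal class.

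\noindent\textbf{(2)} For $n\ge4$, our examples showing that Theorem \ref{main} is sharp have infinite covolume. We do not know whether lattices with Double Dirichlet domains exist in every dimension.

\begin{thebibliography}{99}
\bibitem{And} E. M. Andreev, \emph{On convex polyhedra of finite volume in Loba\v{c}evski\u{\i} space}, Math. USSR-Sb. \textbf{12} (1970), 255--259.
\bibitem{Atk} C. K. Atkinson, \emph{Two-sided combinatorial volume bounds for non-obtuse hyperbolic polyhedra}, arXiv:1008.5396.
\bibitem{BE} I. Berstein and A. L. Edmonds, \emph{On the construction of branched coverings of low-dimensional manifolds}, Trans. Amer. Math. Soc. \textbf{247} (1979), 87--124.
\bibitem{Bor} A. Borel, \emph{Commensurability classes and volumes of hyperbolic $3$-manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{8} (1981), 1--33.
\bibitem{Dos} T. Do\v{s}li\'c, \emph{Cyclical edge-connectivity of fullerene graphs and $(k,6)$-cages}, J. Math. Chem. \textbf{33} (2003), 103--112.
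\bibitem{GPS} M. Gromov and I. Piatetski-Shapiro, \emph{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES \textbf{66} (1988), 93--103.
\bibitem{HLMW} H. M. Hilden, M. T. Lozano, J. M. Montesinos and W. C. Whitten, \emph{On universal groups and three-manifolds}, Invent. Math. \textbf{87} (1987), 441--456.
\bibitem{JJKSS} E. Jespers, S. O. Juriaans, A. Kiefer, A. de A. e Silva and A. C. Souza Filho, \emph{Dirichlet-Ford domains and Double Dirichlet domains}, Bull. Belg. Math. Soc. Simon Stevin \textbf{23} (2016), 465--479.
\bibitem{JLS} S. O. Juriaans, S. C. Lima Neto and A. de A. e Silva, \emph{A note on discrete groups}, arXiv:1205.1129.
\bibitem{KM} D. A. Kazhdan and G. A. Margulis, \emph{A proof of Selberg's hypothesis}, Mat. Sb. \textbf{75} (1968), 163--168.
\bibitem{Lak} G. S. Lakeland, \emph{Dirichlet-Ford domains and arithmetic reflection groups}, Pacific J. Math. \textbf{255} (2012), 417--437; arXiv:0911.4957.
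\bibitem{MR} C. Maclachlan and A. W. Reid, \emph{The Arithmetic of Hyperbolic $3$-Manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.
\bibitem{MS} S. Manecke and R. Sanyal, \emph{Inscribable fans I: Inscribed cones and virtual polytopes}, arXiv:2012.07724.
\bibitem{Nik} V. V. Nikulin, \emph{On the classification of hyperbolic root systems of rank three}, Proc. Steklov Inst. Math. \textbf{230} (2000).
\bibitem{Pie} R. Piergallini, \emph{Covering moves}, Trans. Amer. Math. Soc. \textbf{325} (1991), 903--920.
\bibitem{Rat} J. G. Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd ed., Graduate Texts in Mathematics 149, Springer, 2006.
\bibitem{Vin} E. B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), 31--75.
\end{thebibliography}

\end{document}
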